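\documentclass[12pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{introtheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Zq}{\mathbf{Z}_q^+}
\newcommand{\htrq}{\widehat{\mathbf{tr}}_q}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{Loop densities and the quantum $n$-dimer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

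\begin{document}

\begin{abstract}
We evaluate the quantum $n$-dimer partition function of Douglas, Kenyon, Ovenhouse, Panitch and Tata through third order at $q=1$, for planar bipartite graphs and every $n$, as an ordinary Kasteleyn determinant times an explicit local factor. This gives a closed formula for the expected number of loops in the double dimer model. On a periodic graph, in every liquid or gaseous phase, the density of loops is a cubic polynomial in the edge probabilities. In particular it is $\frac1{27}$ for the honeycomb and $\frac1{16}$ for the square grid, as those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two independent dimer covers of a planar bipartite graph overlay to form disjoint loops and doubled edges. Counting the loops is a global problem, since no bounded window shows whether two edges lie on the same loop. In this paper we show that the expected count nevertheless has a short exact formula. The formula is the rank two case of an evaluation, near $q=1$, of the quantum invariant introduced in \cite{DKOPT}, and it explains the rational loop densities found numerically there.

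\subsection{The double dimer model}

Kasteleyn \cite{Kasteleyn} expressed the weighted number of dimer covers of a planar bipartite graph as a determinant. Kenyon \cite{Kenyon.double} inserted an $\SL_2$-connection into this determinant to record the topology of double dimer loops, and Douglas, Kenyon and Shi \cite{DKS} extended his theorem to $\SL_n$ and webs. Much is now known about the macroscopic loops and their relation to $\mathrm{CLE}_4$; see \cite{BC, Dubedat, Kenyon.double} and the recent preprint \cite{OpenAI}. These results do not give the total number of loops, which is dominated by loops on the scale of the lattice. In \cite[Section 5]{Kenyon.problems}, Kenyon asks about the distribution of loops on $\Z^2$ and computes densities for the smallest loops, one area at a time.

\subsection{The quantum \texorpdfstring{$n$}{n}-dimer model}

Let $G=(V,E)$ be a planar bipartite graph with positive edge weights $\nu$. We call $G$ \emph{nondegenerate} if it is $2$-connected and every edge lies in a dimer cover; this is the standing assumption of \cite{DKOPT}. An \emph{$n$-multiweb} $m$ is a sum of $n$ dimer covers. Douglas, Kenyon, Ovenhouse, Panitch and Tata \cite{DKOPT} attach to $m$ a symmetric Laurent polynomial $\htrq(m)$, its normalized quantum trace, and study
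$$
\Zq=\sum_m\htrq(m)\prod_{e\in E}\nu_e^{m_e}.
$$
For $n=2$, $\htrq(m)=(q+q^{-1})^{L(m)}$, where $L(m)$ is the number of loops. For general $n$ the role of $L$ is played by the \emph{circulation} $X_n(m)=\frac{d^2}{dq^2}\big|_{q=1}\log\htrq(m)$.

The main theorem of \cite{DKOPT} writes $\Zq$ as a `$q$-Kasteleyn determinant'. This is a sum over permutations with extra powers of $q$, which reduces to an ordinary determinant at $q=1$. Differentiating it twice, the authors obtain an infinite series, quartic in the inverse Kasteleyn matrix, for the number $\rho$ of loops per vertex of the honeycomb. On numerical evidence they conjecture that $\rho=\frac1{27}$, and that $\rho=\frac1{16}$ for $\Z^2$. We know of no earlier proof of either value.

\subsection{Finite graphs}

Let $p_e$ be the probability of the edge $e$ in the ordinary dimer model, and let $h$ be the height function, centered and zero on the outer face. For $x\in\R^E$, a vertex $v$ and a face $f$, put
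\be\label{eq:Skappa}
s_v(x)=\sum_{\{e,e',e''\}}x_ex_{e'}x_{e''},\qquad S(x)=\sum_{v\in V}s_v(x),\qquad
\kappa_x(f)=1-\sum_{e\in\partial f}\Big(\frac12-x_e\Big),
\ee
where the first sum is over sets of three distinct edges at $v$. We call $\kappa_x(f)$ the \emph{curvature} of $f$.

Let $Q=\mathrm{diag}(q^{n-1},q^{n-3},\dots,q^{1-n})$. Choose $\alpha\in\R^E$ so that the connection $Q^{\alpha_e}$ has counterclockwise monodromy $Q^{\kappa_p(f)}$ around each face $f$. Let $\widetilde K$ be the ordinary block Kasteleyn matrix of the connection $\nu_eQ^{\alpha_e}$.

\begin{introtheo}\label{thm:finite}
Let $G$ be nondegenerate, let $n\geq1$, and put $q=e^\epsilon$. As $\epsilon\to0$,
\be\label{eq:main}
\Zq=|\Det\,\widetilde K|\,\exp\Big(\frac{\epsilon^2}2\binom n2S(p)+O(\epsilon^4)\Big).
\ee
The expected circulation of the sum of $n$ independent dimer covers is
\be\label{eq:EX}
\E(X_n)=\binom n2S(p)+\frac{n^3-n}3\,\cV,\qquad
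\cV=\Var\Big(\sum_f\kappa_p(f)h(f)\Big)=\sum_f\kappa_p(f)\,\Var\,h(f).
\ee
In particular, the expected number of double dimer loops is $\E(L)=S(p)+2\cV$.
\end{introtheo}

Thus the $q$-Kasteleyn determinant of the quantum identity connection can be replaced by a true determinant through order $\epsilon^3$. The error term in \eqref{eq:main} cannot be improved (Example \ref{ex:theta}). There is also a formula for each multiweb separately.

\begin{introtheo}\label{thm:web}
Let $n\geq2$ and let $m$ be an $n$-multiweb in a nondegenerate graph. Choose $(M_1,\dots,M_n)$ uniformly among the tuples of dimer covers with sum $m$. Let $h$ be the centered height function of $M_1$, and put $\cV(m)=\Var\big(\sum_f\kappa_{m/n}(f)h(f)\big)$. Then
$$
X_n(m)=\frac{S(m)}{6n}+\frac{n^2(n+1)}3\,\cV(m),\qquad
\E\,L(M_1+M_2)=\frac{S(m)}{n^2(n-1)}+\frac{2n}{n-1}\,\cV(m).
$$
\end{introtheo}

\subsection{Periodic graphs}

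Now let $\cG$ be a $\Z^2$-periodic planar bipartite graph with periodic weights, and let $G_1=(V_1,E_1)$ be its quotient on the torus. The dimer covers of $G_1$ fall into homology classes $a$. Write $\E_a$ for the expectation conditioned on the class $a$, and $p^a\in\R^{E_1}$ for the conditional edge probabilities. Let $Y$ be the bilinear form of Definition \ref{def:Y}, which on a pair of dimer covers counts counterclockwise loops minus clockwise loops. For $x=\sum_a\pi_ap^a$ put
\be\label{eq:cubic}
C(x)=\sum_a\pi_a\,\E_a\big[Y(M,x)^2\big].
\ee
We show that this is a well-defined cubic polynomial on the span of the $p^a$.

\begin{introtheo}\label{thm:periodic}
Let $\mu$ be an ergodic Gibbs measure on dimer covers of $\cG$ whose slope is interior to the Newton polygon, and let $p\in\R^{E_1}$ be its edge probabilities. Then $p$ lies in the span of the $p^a$, and the density of loops for two independent samples of $\mu$ is
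$$
\rho=\frac{S(p)+2C(p)}{|V_1|}.
$$
Here $C(p)\geq0$, and $C(p)=0$ if $\kappa_p(f)=0$ for every face $f$.
\end{introtheo}

The polynomial $S+2C$ is computed from the finite graph $G_1$ alone, and the same polynomial serves for all the liquid and gaseous phases.

\subsection{Probability}

On the honeycomb and the square grid the curvature vanishes, and the conjectures of \cite{DKOPT} follow, together with their analogues for all slopes.

\begin{introtheo}\label{thm:lattices}
Give the honeycomb and the square grid uniform weights. For the ergodic Gibbs measure of any interior slope, with probabilities $p_i$ for the edges at a vertex, the density of loops is
$$
\rho=p_1p_2p_3\quad\text{(honeycomb)},\qquad
\rho=p_1p_2p_3+p_1p_2p_4+p_1p_3p_4+p_2p_3p_4\quad\text{(square grid)}.
$$
For the measures of maximal entropy these are $\frac1{27}$ and $\frac1{16}$.
\end{introtheo}

Section \ref{sec:examples} also treats isoradial graphs, a gaseous phase, and random edge colorings.

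The proofs start from the idea, taken from \cite{DKOPT}, that the number of loops can be read from the variance of a sum of local turning contributions. The form $Y$ is a version of the pairing behind the Poisson bracket of Goncharov and Kenyon \cite{GK}, and Lemma \ref{lem:commute}(1) is a version of their theorem that the dimer Hamiltonians commute. Switching loops and using height functions to detect them are standard devices. The new step is to introduce a third dimer cover. At a vertex where the three covers use distinct edges, an average of exactly two of the three bicolored loops have the third edge on their outside (Lemma \ref{lem:tripod}).

We do not evaluate the coefficient of $\epsilon^4$, which encodes the variance of $L$, and we do not treat the noncommutative connections of \cite{DKOPT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

\begin{defi}
A \emph{graph} $G=(V,E)$ is bipartite, may have multiple edges, and has at least one dimer cover. It is embedded in $\R^2$ (\emph{planar}) or in a flat torus (\emph{toric}). Edges are smooth arcs, oriented from black to white, which leave each vertex in distinct directions. Except for $\cG$, graphs are finite, and they need not be connected. A \emph{face} of a planar graph means a bounded face, and an edge bordering $f$ on both sides is counted twice in $\partial f$.

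A dimer cover $M$ is identified with its indicator vector in $\R^E$, and $M(v)$ denotes its edge at $v$. Its weight is $\nu(M)=\prod_{e\in M}\nu_e$. The \emph{Boltzmann measure} gives $M$ the probability $\nu(M)/Z(\nu)$, and $p=\E(M)$. A \emph{fractional matching} is a nonnegative vector in $\R^E$ that sums to $1$ at each vertex.
\end{defi}

\begin{defi}
For dimer covers $M,M'$, the vector $M-M'$ is a sum of vertex-disjoint oriented simple \emph{loops} $\gamma\in\{0,\pm1\}^E$. They traverse edges of $M$ from black to white and edges of $M'$ from white to black. Doubled edges are not loops. The length of $\gamma$ is $|\gamma|$. Put $\sigma(\gamma)=1$ if $\gamma$ bounds a disk counterclockwise (CCW), $\sigma(\gamma)=-1$ if it bounds a disk clockwise (CW), and $\sigma(\gamma)=0$ if it is not contractible. To \emph{switch} $\gamma$ is to replace $(M,M')$ by $(M-\gamma,M'+\gamma)$. This reverses $\gamma$ and preserves $M+M'$.
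\end{defi}

\begin{defi}
A random tuple $(M_1,\dots,M_n)$ of dimer covers is \emph{balanced} if tuples with the same sum have the same probability.
\end{defi}

Independent Boltzmann covers are balanced, and so is the tuple in Theorem \ref{thm:web}. A balanced law is invariant under permuting the indices, which we call \emph{colors}, and its marginals are balanced.

\begin{lemma}\label{lem:switch}
Let $(M_1,\dots,M_n)$ be balanced. Given $M_1+M_2$ and $M_3,\dots,M_n$, the loops of $M_1-M_2$ have independent uniform orientations. Consequently, if $\phi,\psi$ are functions of an oriented loop and of $M_3,\dots,M_n$ that change sign when the loop is reversed, then
$$
\E\Big[\sum_\gamma\phi(\gamma)\sum_\gamma\psi(\gamma)\Big]=\E\sum_\gamma\phi(\gamma)\psi(\gamma),
$$
where the sums are over the loops of $M_1-M_2$.
\end{lemma}

\begin{proof}
The pairs with a given sum are in bijection with the orientations of its loops, and they are equally likely. Terms involving two different loops therefore have mean zero.
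\end{proof}

\subsection{The turning form}

\begin{defi}\label{def:Y}
For distinct edges $e,e'$ at $v$, let $\angle_v(e,e')\in(0,2\pi)$ be the CCW angle from $e$ to $e'$. Let $2\pi\omega_e$ be the total turning of the tangent along $e$, from black to white. Put $t_v(e,e)=0$ and, at black vertices $b$ and white vertices $w$,
$$
t_b(e,e')=\frac12-\frac{\angle_b(e,e')}{2\pi}+\omega_e-\omega_{e'},\qquad
t_w(e,e')=-\frac12+\frac{\angle_w(e,e')}{2\pi}.
$$
The \emph{turning form} is the antisymmetric bilinear form on $\R^E$ given by
$$
Y(x,y)=\sum_{v\in V}\ \sum_{e,e'\ni v}t_v(e,e')\,x_e\,y_{e'}.
$$
We abbreviate $Y_{ij}=Y(M_i,M_j)$.

For edges $e_1,e_2,e_3$ at $v$, put $\tau_v(e_1,e_2,e_3)=0$ if two of them coincide. Otherwise put $\tau_v=1$ if they are in CCW order at a black vertex or in CW order at a white vertex, and $\tau_v=-1$ in the remaining cases. For three dimer covers we write $\tau_v$ for $\tau_v(M_1(v),M_2(v),M_3(v))$, and call $v$ a \emph{tripod} if $\tau_v\neq0$.
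\end{defi}

The sign $\tau_v$ is invariant under cyclic permutations of the colors. At a tripod of either color, $\tau_v=1$ exactly when $M_3(v)$ lies to the right of the loop of $M_1-M_2$ through $v$.

\begin{lemma}\label{lem:turning}
On a planar or toric graph:
\begin{enumerate}
\item $Y(M,M')=\sum_\gamma\sigma(\gamma)$, summed over the loops of $M-M'$;
\item $t_v(e_1,e_2)+t_v(e_2,e_3)+t_v(e_3,e_1)=\frac12\tau_v(e_1,e_2,e_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A loop leaves a black vertex $b$ along $M(b)$ and arrives along $M'(b)$, so it turns there through $\pi-\angle_b(M(b),M'(b))$. At a white vertex the roles of $M$ and $M'$ are exchanged. The terms $\omega_e-\omega_{e'}$ account for the turning along edges. Hence $\sum_{v\in\gamma}t_v(M(v),M'(v))$ is the turning number of $\gamma$. For a contractible simple loop this is $\sigma(\gamma)$, by Hopf's theorem. A noncontractible simple loop lifts to a simple essential loop in a flat cylinder. Its turning number is $0$, by Gauss--Bonnet applied to the annulus between it and a distant closed geodesic. This proves (1).

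In (2) the terms $\omega_e$ cancel. The three angles add up to $2\pi$ for a CCW triple and to $4\pi$ for a CW triple. If two edges coincide, the sum vanishes by antisymmetry.
\end{proof}

\subsection{Curvature}

If $G$ is connected and planar, and a simple loop $\gamma$ has $V_\gamma$ vertices, $E_\gamma$ edges and $F_\gamma$ faces strictly inside it, then
\be\label{eq:euler}
V_\gamma-E_\gamma+F_\gamma=1,\qquad \sum_{f\text{ inside }\gamma}|\partial f|=2E_\gamma+|\gamma|.
\ee

\begin{defi}
Let $x$ be a fractional matching and $\gamma$ a contractible simple loop. For $v\in\gamma$, let $x_v^{\rm in}$ and $x_v^{\rm out}$ be the sums of $x_e$ over the edges at $v$ pointing strictly inside and strictly outside $\gamma$. Put
\be\label{eq:kappaloop}
\kappa_x(\gamma)=1-\frac12\sum_{v\in\gamma}\big(x_v^{\rm out}-x_v^{\rm in}\big).
\ee
For noncontractible $\gamma$ put $\kappa_x(\gamma)=0$.

In the plane, a real cycle $c\in\R^E$ has a winding number $h_c(f)$ around each face, which is linear in $c$. The \emph{centered height function} of a random dimer cover $M$ with mean $x$ is $h=h_{M-x}$.
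\end{defi}

\begin{lemma}\label{lem:curv}
Let $x$ be a fractional matching and $\gamma$ a loop of $M-M'$.
\begin{enumerate}
\item $\sigma(\gamma)Y(\gamma,x)=\kappa_x(\gamma)$.
\item If $G$ is connected and planar, then $\kappa_x(\gamma)=\sum_{f\text{ inside }\gamma}\kappa_x(f)$.
\item If $G$ is connected and planar and $x$ is the mean of a random dimer cover, then $Y(M,x)=\sum_f\kappa_x(f)h_{M-x}(f)$ for every dimer cover $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $\gamma$ is contractible. Let $M''=M-\gamma$. Apply Lemma \ref{lem:turning}(2) to $(M(v),M''(v),e)$, multiply by $x_e$, and sum over $e\ni v$ and over $v$. This gives
$$
Y(M,M'')+Y(M'',x)+Y(x,M)=\frac{\sigma(\gamma)}2\sum_{v\in\gamma}\big(x_v^{\rm out}-x_v^{\rm in}\big),
$$
since the right side of a CCW loop is its outside. The left hand side is $\sigma(\gamma)-Y(\gamma,x)$.

For (2), let $I$ and $J$ be the sums of $x_e$ over the edges strictly inside $\gamma$ and on $\gamma$. Summing $x$ at the vertices inside $\gamma$ and at the vertices on $\gamma$ gives
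$$
2I=V_\gamma+\sum_{v\in\gamma}x_v^{\rm in},\qquad 2J=|\gamma|-\sum_{v\in\gamma}\big(x_v^{\rm in}+x_v^{\rm out}\big).
$$
By \eqref{eq:euler}, the sum of the curvatures inside is $F_\gamma-E_\gamma-\frac12|\gamma|+2I+J=\kappa_x(\gamma)$.

By (1) and (2), $Y(M-M',x)=\sum_f\kappa_x(f)h_{M-M'}(f)$. Averaging over $M'$ and using $Y(x,x)=0$ gives (3).
\end{proof}

\begin{lemma}\label{lem:variance}
Let $M_1,M_2,M_3$ be independent Boltzmann covers of a planar or toric graph, and put $\cV=\Var\,Y(M_1,p)$. Then $\cV=\E[Y_{12}Y_{13}]$ and
\be\label{eq:twoV}
2\cV=\E\sum_\gamma Y(\gamma,p)^2=\E\sum_\gamma\kappa_p(\gamma),
\ee
where the sums are over the loops of $M_1-M_2$. If $G$ is connected and planar, then $\cV$ equals both expressions given for it in \eqref{eq:EX}.
\end{lemma}

\begin{proof}
We have $\E[Y_{12}\mid M_1]=Y(M_1,p)$, which has mean $Y(p,p)=0$. Hence
$$
\E[Y_{12}Y_{13}]=\E[Y_{12}Y(M_1,p)]=\cV,\qquad \E[Y_{12}Y(M_2,p)]=-\cV.
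$$
The variable $D=Y(M_1-M_2,p)=\sum_\gamma Y(\gamma,p)$ therefore satisfies $\E[D^2]=2\cV=\E[Y_{12}D]$. Lemmas \ref{lem:switch}, \ref{lem:turning}(1) and \ref{lem:curv}(1) turn these equalities into \eqref{eq:twoV}.

The first expression in \eqref{eq:EX} is Lemma \ref{lem:curv}(3). By Lemma \ref{lem:switch}, the expected number of loops around $f$ is $\E[h_{M_1-M_2}(f)^2]=2\Var\,h(f)$. The second expression now follows from \eqref{eq:twoV} and Lemma \ref{lem:curv}(2).
\end{proof}

\subsection{Quantum traces}

The following state sum is the analogue for multiwebs of Robert's evaluation of MOY graphs \cite{Robert}. We derive it from the local formula in \cite{DKOPT}. As there, the sign of $\htrq(m)$ is fixed by a positive ciliation, so that its coefficients are nonnegative.

\begin{prop}\label{prop:statesum}
For an $n$-multiweb $m$ in a nondegenerate planar graph,
$$
\htrq(m)=\sum_{M_1+\dots+M_n=m}q^{U},\qquad U=\sum_{i<j}Y_{ij}.
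$$
\end{prop}

\begin{proof}
By \cite[Sections 3.7 and 5.1]{DKOPT}, one can mark a corner (a cilium) at each vertex so that every face $f$ contains $\frac12|\partial f|-1$ cilia, and then $\htrq(m)$ is the sum over the same tuples of $q$ to the power
$$
\sum_{v\in V}\Big(\mathrm{inv}_v-\frac12\binom n2+\frac12\sum_{e\ni v}\binom{m_e}2\Big).
$$
Here the edges at $v$ are ordered starting from the cilium, CCW at black vertices and CW at white vertices, and $\mathrm{inv}_v$ counts the pairs $i<j$ with $M_i(v)$ strictly after $M_j(v)$.

Split this exponent over the pairs $i<j$. A pair contributes $0$ at $v$ if $M_i(v)=M_j(v)$. Otherwise $v$ lies on a loop $\gamma$ of $M_i-M_j$, and the pair contributes $\frac12$ or $-\frac12$ according as the cilium lies to the left or to the right of $\gamma$. So $\gamma$ contributes $\sigma(\gamma)(c-\frac12|\gamma|)$, where $c$ of the cilia on $\gamma$ point inside. Counting all the cilia inside $\gamma$ gives $c+V_\gamma=E_\gamma+\frac12|\gamma|-F_\gamma$, so $c=\frac12|\gamma|-1$ by \eqref{eq:euler}. The exponent is thus $-U$, and reversing the order of the colors replaces $U$ by $-U$.
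\end{proof}

\section{Planar setting}\label{sec:planar}

Throughout this section $G$ is planar.

\subsection{Tripods}

Let $(M_1,M_2,M_3)$ be balanced. At a tripod $v$, let $\gamma_{ij}(v)$ be the loop of $M_i-M_j$ through $v$.

\begin{lemma}\label{lem:tripod}
Let $e_1,e_2,e_3$ be distinct edges at $v$, and suppose that the event $\mathcal A$ that $M_i(v)=e_i$ for $i=1,2,3$ has positive probability. Then
$$
\E\big[\sigma(\gamma_{12}(v))+\sigma(\gamma_{23}(v))+\sigma(\gamma_{31}(v))\ \big|\ \mathcal A\big]=\tau_v(e_1,e_2,e_3).
$$
\end{lemma}

\begin{proof}
Exchanging the colors $1$ and $2$ negates both sides, so assume $\tau_v=1$. On $\mathcal A$, each of the three loops then has the remaining edge on its right. Fix a point $z$ off the graph and very close to $v$, in the sector between $e_3$ and $e_1$ that does not contain $e_2$. It lies just to the right of $\gamma_{12}(v)$ and $\gamma_{23}(v)$, and just to the left of $\gamma_{31}(v)$. The winding numbers of these three loops around $z$ are therefore
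$$
\frac{\sigma(\gamma_{12}(v))-1}2,\qquad\frac{\sigma(\gamma_{23}(v))-1}2,\qquad\frac{\sigma(\gamma_{31}(v))+1}2.
$$
The cycles $M_1-M_2$, $M_2-M_3$ and $M_3-M_1$ add up to zero, and so do their winding numbers around $z$. Switching a loop that avoids $v$ preserves $\mathcal A$. Hence, by Lemma \ref{lem:switch}, the loops that avoid $v$ contribute zero to the conditional expectation of each winding number. The three displayed numbers thus have conditional expectations adding up to zero, which is the claim.
\end{proof}

\begin{prop}\label{prop:key}
For a balanced triple, let $L$ be the number of loops of $M_1-M_2$ and let $R$ be the number of tripods. Then
$$
\E(L)=\frac16\E(R)+2\,\E[Y_{12}Y_{13}].
$$
\end{prop}

\begin{proof}
Let $T=Y_{12}+Y_{23}+Y_{31}$. By Lemma \ref{lem:turning}(2), $T=\frac12\sum_v\tau_v$. Every tripod lies on a loop of $M_1-M_2$, so $T=\sum_\gamma T_\gamma$ with $T_\gamma=\frac12\sum_{v\in\gamma}\tau_v$. This is a function of $\gamma$ and $M_3$ that changes sign when $\gamma$ is reversed. Lemma \ref{lem:switch} gives
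$$
\E[Y_{12}T]=\E\sum_\gamma\sigma(\gamma)T_\gamma=\frac12\,\E\sum_{\text{tripods }v}\tau_v\,\sigma(\gamma_{12}(v)).
$$
Add the two identities obtained by permuting the colors cyclically, and apply Lemma \ref{lem:tripod}. The result is $\E[T^2]=\frac12\E(R)$.

On the other hand $\E[Y_{12}^2]=\E(L)$ by Lemma \ref{lem:switch}. By antisymmetry of $Y$ and symmetry of the colors, each of $Y_{12}Y_{23}$, $Y_{23}Y_{31}$ and $Y_{31}Y_{12}$ has expectation $-\E[Y_{12}Y_{13}]$. So $\E[T^2]=3\E(L)-6\E[Y_{12}Y_{13}]$.
\end{proof}

\subsection{The expected number of loops}

\begin{theo}\label{theo:loops}
For two independent Boltzmann covers of any planar graph,
$$
\E(L)=S(p)+2\cV,\qquad\cV=\Var\,Y(M,p).
$$
\end{theo}

\begin{proof}
Add a third independent cover. The vertex $v$ is a tripod with probability $6s_v(p)$, so $\E(R)=6S(p)$. Now combine Proposition \ref{prop:key} with Lemma \ref{lem:variance}.
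\end{proof}

\subsection{The Kasteleyn determinant}

\begin{lemma}\label{lem:U}
For a balanced $n$-tuple, $U=\sum_{i<j}Y_{ij}$ has a symmetric distribution, and
$$
\E[U^2]=\binom n2\E(L)+2\binom n3\E[Y_{12}Y_{13}],
$$
where the last term is omitted if $n\leq2$, and both terms are omitted if $n=1$.
\end{lemma}

\begin{proof}
Reversing the colors negates $U$. If $i,j,k,l$ are distinct, then $\E[Y_{ij}Y_{kl}]=0$, as one sees by exchanging $i$ and $j$. Each triple $i<j<k$ contributes $2\E[Y_{ij}Y_{ik}+Y_{ij}Y_{jk}+Y_{ik}Y_{jk}]$, which equals $2(1-1+1)\E[Y_{12}Y_{13}]$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:finite}}

Let $M_1,\dots,M_n$ be independent Boltzmann covers, with sum $m$. Given $m$, the tuple is uniform. By Proposition \ref{prop:statesum} and the symmetry of $U$,
\be\label{eq:moments}
\Zq=Z(\nu)^n\,\E[e^{\epsilon U}],\qquad X_n(m)=\E[U^2\mid m].
\ee
Lemma \ref{lem:U}, Lemma \ref{lem:variance} and Theorem \ref{theo:loops} give
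$$
\E[U^2]=\binom n2\big(S(p)+2\cV\big)+2\binom n3\cV=\binom n2S(p)+\frac{n^3-n}3\,\cV.
$$
This proves \eqref{eq:EX}. Also $\log\Zq=n\log Z(\nu)+\frac{\epsilon^2}2\E[U^2]+O(\epsilon^4)$, since the odd cumulants of $U$ vanish.

The condition on $\alpha$ is that $\alpha\cdot\partial f=\kappa_p(f)$, where $\partial f$ is the CCW boundary cycle. It can be met because these cycles are linearly independent. It implies that $\alpha\cdot(M-p)=\sum_f\kappa_p(f)h(f)$, so $\Var(\alpha\cdot M)=\cV$. After its rows and columns are sorted by color, $\widetilde K$ is block diagonal, and the $j$-th block is the Kasteleyn matrix for the weights $\nu_eq^{(n+1-2j)\alpha_e}$. By Kasteleyn's theorem,
$$
|\Det\,\widetilde K|=Z(\nu)^n\prod_{j=1}^n\E\big[e^{(n+1-2j)\epsilon\,\alpha\cdot M}\big].
$$
The product is even in $\epsilon$, and $\sum_j(n+1-2j)^2=\frac{n^3-n}3$. Therefore
$$
\log|\Det\,\widetilde K|=n\log Z(\nu)+\frac{\epsilon^2}2\cdot\frac{n^3-n}3\,\cV+O(\epsilon^4).
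$$
Subtracting the two expansions proves \eqref{eq:main}.\qed

\section{The circulation of a multiweb}\label{sec:circulation}

Proposition \ref{prop:key} does not require independence, so it also applies to the colorings of a single multiweb.

\begin{proof}[Proof of Theorem \ref{thm:web}]
The tuple is balanced and $\E(M_1)=m/n$. Since $Y(M_1,m)=\sum_{j\geq2}Y_{1j}$, Lemma \ref{lem:curv}(3) gives
$$
n^2\cV(m)=\E\Big[\Big(\sum_{j\geq2}Y_{1j}\Big)^2\Big].
$$
If $n=2$, then $S(m)=0$ and $X_2(m)=L(m)=\E[Y_{12}^2]=4\cV(m)$, as required.

Let $n\geq3$. Put $\beta=\E[Y_{12}Y_{13}]$ and $\delta=\E(L)-2\beta$. By symmetry of the colors, three given colors occupy distinct edges at $v$ with probability $6s_v(m)/(n(n-1)(n-2))$. Proposition \ref{prop:key} therefore gives
$$
\delta=\frac{S(m)}{n(n-1)(n-2)}.
$$
Expanding the square above,
$$
n^2\cV(m)=(n-1)\E(L)+(n-1)(n-2)\beta=(n-1)(\delta+n\beta),
$$
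so $\beta=\frac n{n-1}\cV(m)-\frac\delta n$. Hence
$$
\E(L)=\delta+2\beta=\frac{n-2}n\,\delta+\frac{2n}{n-1}\,\cV(m).
$$
By \eqref{eq:moments} and Lemma \ref{lem:U},
$$
X_n(m)=\binom n2\delta+\frac{n^3-n}3\,\beta=\frac{(n-1)(n-2)}6\,\delta+\frac{n^2(n+1)}3\,\cV(m).
$$
Substituting the value of $\delta$ gives both formulas.
\end{proof}

\section{Periodic setting}\label{sec:periodic}

\subsection{Gibbs measures}

Let $\cG$ be a connected, locally finite, bipartite graph embedded in $\R^2$. Assume that the graph, its colors and its weights are invariant under a lattice of translations, which we identify with $\Z^2$. Let $G_k=\cG/k\Z^2$, and assume that $G_1=(V_1,E_1)$ has a dimer cover. Periodic functions on edges are regarded as vectors in $\R^{E_1}$.

Two dimer covers of $G_1$ are in the same \emph{class} if their difference is null-homologous. Let $Z_a$ be the total weight of the class $a$. After choosing a reference cover, the classes are points of $\Z^2$, and their convex hull is the \emph{Newton polygon}. A \emph{magnetic field} is a change of weights that multiplies the weight of each cover of $G_1$ by an exponential function of its class. It changes neither the measures $\E_a$ nor the Boltzmann measures of finite subgraphs of $\cG$. We use the following known results.

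\begin{theo}[\cite{KOS, Sheffield}]\label{theo:known}\leavevmode
\begin{enumerate}
\item The partition function $Z(G_k)$ is a polynomial in the $Z_a$, with coefficients that do not depend on the weights.
\item An ergodic Gibbs measure with slope interior to the Newton polygon is the weak limit of the Boltzmann measures on the $G_k$, for a suitable magnetic field.
\item Such a measure is extremal, that is, its tail $\sigma$-algebra is trivial.
\end{enumerate}
\end{theo}

For (1), see \cite[Sections 3.1 and 3.2]{KOS}: there $Z(G_k)$ is written as half a signed sum of four products of values of the characteristic polynomial $P(z,w)=\sum_a\pm Z_az^{a_1}w^{a_2}$. Item (2) is \cite[Theorem 2.1 and Section 3.2]{KOS}. Item (3) is in \cite[Chapter 9]{Sheffield}. From now on we fix such a measure $\mu$ and absorb the magnetic field into the weights.

\begin{defi}
For two independent samples of $\mu$, let $\gamma_v$ be the loop through $v$. Put $|\gamma_v|=\infty$ if $v$ is on a doubled edge or an infinite path. The \emph{density of loops} is
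$$
\rho=\frac1{|V_1|}\sum_{v\in V_1}\E\Big[\frac1{|\gamma_v|}\Big].
$$
\end{defi}

By \eqref{eq:truncL} below, $\rho$ is also the limit of the expected number of loops per vertex on $G_k$, which is the definition used in \cite{DKOPT}.

\subsection{The cubic polynomial}

Let $\cL\subset\R^{E_1}$ be the linear span of the vectors $p^a=\E_a(M)$.

\begin{lemma}\label{lem:commute}
For classes $a,b$ and $y\in\cL$, the turning form of $G_1$ satisfies:
\begin{enumerate}
\item $Y(p^a,p^b)=0$;
\item $\E_a[Y(M,p^b)Y(M,y)]=\E_b[Y(M,p^a)Y(M,y)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Switching all contractible loops is a weight preserving involution on the pairs of covers with classes $(a,b)$. It negates $Y$ by Lemma \ref{lem:turning}(1). This proves (1), for every choice of weights.

Now keep $y$ fixed, define $u\in\R^{E_1}$ by $u\cdot x=Y(x,y)$, and replace $\nu_e$ by $\nu_e\exp(su_e)$. At $s=0$ we have $\E_a[u\cdot M]=Y(p^a,y)=0$ by (1), and so $\frac d{ds}p^a=\E_a[Y(M,y)\,M]$. Differentiating (1) gives
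$$
\E_a[Y(M,p^b)Y(M,y)]+\E_b[Y(p^a,M)Y(M,y)]=0,
$$
which is (2).
\end{proof}

\begin{prop}\label{prop:cubic}
Formula \eqref{eq:cubic} defines a homogeneous cubic polynomial $C$ on $\cL$. The edge probabilities $p^{(k)}$ of $G_k$ lie in $\cL$, and on $G_k$
$$
\Var\,Y(M,p^{(k)})=k^2\,C(p^{(k)}).
$$
\end{prop}

\begin{proof}
Let $x=\sum_b\pi_bp^b$, and suppose that $\sum_ac_ap^a=0$. By Lemma \ref{lem:commute}(2),
$$
\sum_ac_a\E_a[Y(M,x)^2]=\sum_{a,b}c_a\pi_b\,\E_b[Y(M,p^a)Y(M,x)]=0.
$$
So $C(x)$ does not depend on the choice of the coefficients $\pi_b$. Choosing them to depend linearly on $x$ shows that $C$ is a homogeneous cubic.

Regard $Z(G_k)$ as a polynomial in the $Z_a$, and put $\pi_a=k^{-2}Z_a\,\partial\log Z(G_k)/\partial Z_a$. Each $e\in E_1$ has $k^2$ lifts to $G_k$, all equally likely. Differentiating $\log Z(G_k)$ with respect to $\log\nu_e$ therefore gives $p^{(k)}=\sum_a\pi_ap^a\in\cL$.

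Define $u\in\R^{E_1}$ by $u\cdot x=Y(x,p^{(k)})$. The coefficients $t_v$ of $G_k$ are the lifts of those of $G_1$, so $Y(M,p^{(k)})=u\cdot M$ on $G_k$ as well, with $u$ extended periodically. Replace $\nu_e$ by $\nu_e\exp(su_e)$. The required variance is the second derivative of $\log Z(G_k)$ at $s=0$. By Lemma \ref{lem:commute}(1), all the first derivatives $Z_a'(0)=Z_aY(p^a,p^{(k)})$ vanish, while $Z_a''(0)=Z_a\E_a[Y(M,p^{(k)})^2]$. By the chain rule the variance is
$$
\sum_a\frac{\partial\log Z(G_k)}{\partial Z_a}\,Z_a''(0)=k^2\sum_a\pi_a\E_a\big[Y(M,p^{(k)})^2\big].\qedhere
$$
\end{proof}

\subsection{Density of loops}

Theorem \ref{theo:loops} holds in the plane, while Proposition \ref{prop:cubic} computes $\cV$ on the torus. To combine them we show that $\cV$, like $\E(L)$, is close to a sum of local terms.

\begin{defi}
For two independent covers with edge probabilities $p$, and $r\geq2$, put
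$$
\ell_r(v)=\E\Big[\frac{\mathbf 1_{|\gamma_v|\leq r}}{|\gamma_v|}\Big],\qquad
c_r(v)=\E\Big[\frac{\mathbf 1_{|\gamma_v|\leq r}\,\kappa_p(\gamma_v)}{|\gamma_v|}\Big].
$$
\end{defi}

A given unoriented simple cycle is a loop with probability $2\Pr(\gamma^+\subset M)\Pr(\gamma^-\subset M)$, where $\gamma^\pm$ are its two alternating halves. In view of \eqref{eq:kappaloop}, each of $\ell_r(v)$, $c_r(v)$ and $s_v(p)$ is thus a polynomial in the probabilities of finitely many events near $v$ for a single cover. The polynomials are the same for $\cG$, for its subgraphs, and for $G_k$ when $k$ is large compared with $r$. All three quantities are bounded by $1$ in absolute value.

\begin{lemma}\label{lem:trunc}
On any finite planar or toric graph,
\begin{align}
\Big|\E(L)-\sum_{v\in V}\ell_r(v)\Big|&\leq\frac{|V|}r,\label{eq:truncL}\\
\Big|2\cV-\sum_{v\in V}c_r(v)\Big|&\leq\frac{|V|}{\sqrt r}.\label{eq:truncV}
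\end{align}
\end{lemma}

\begin{proof}
There are at most $|V|/r$ loops longer than $r$, which gives \eqref{eq:truncL}. We have $|\kappa_p(\gamma)|\leq|Y(\gamma,p)|$ by Lemma \ref{lem:curv}(1), so \eqref{eq:twoV} implies $\E\sum_\gamma\kappa_p(\gamma)^2\leq2\cV$. By \eqref{eq:twoV} and Cauchy--Schwarz, $(2\cV)^2\leq\E(L)\cdot2\cV$, whence $2\cV\leq|V|$. A second use of Cauchy--Schwarz gives
$$
\Big|2\cV-\sum_vc_r(v)\Big|=\Big|\E\sum_{|\gamma|>r}\kappa_p(\gamma)\Big|\leq\Big(\frac{|V|}r\cdot2\cV\Big)^{1/2}\leq\frac{|V|}{\sqrt r}.\qedhere
$$
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:periodic}}

Let $\bar\ell_r$ and $\bar c_r$ be the sums over $v\in V_1$ of $\ell_r(v)$ and $c_r(v)$, computed for $\mu$. Then $\bar\ell_r\to|V_1|\rho$ as $r\to\infty$.

First consider the tori. By Theorem \ref{theo:known}(2), $p^{(k)}\to p$. Proposition \ref{prop:cubic} then shows that $p\in\cL$ and $C(p)\geq0$. Divide \eqref{eq:truncV} for $G_k$ by $k^2$ and let $k\to\infty$, to get
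\be\label{eq:toruslimit}
|2C(p)-\bar c_r|\leq\frac{|V_1|}{\sqrt r}.
\ee

Next we approximate $\mu$ by planar graphs. For a finite set $\Lambda$ of vertices of $\cG$, let $\mathcal F_\Lambda$ be the $\sigma$-algebra generated by the edges that do not have both endpoints in $\Lambda$. Let $\Lambda_k$ be the set of vertices in $[0,k)^2$. Sample a cover from $\mu$, and let $H_k$ be the subgraph induced by the vertices of $\Lambda_k$ that are matched within $\Lambda_k$. By the Gibbs property, the conditional law of the cover inside $\Lambda_k$, given $\mathcal F_{\Lambda_k}$, is the Boltzmann measure of $H_k$.

Let $\mathcal A$ be an event depending on finitely many edges, and let $B_d$ be the set of vertices within Euclidean distance $d$ of the origin. By Theorem \ref{theo:known}(3) and backward martingale convergence,
$$
\eta_d:=\E\big|\mu(\mathcal A\mid\mathcal F_{B_d})-\mu(\mathcal A)\big|\longrightarrow0\qquad(d\to\infty).
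$$
If $z\in\Z^2$ and $B_d+z\subset\Lambda_k$, then $\mathcal F_{\Lambda_k}\subset\mathcal F_{B_d+z}$. Jensen's inequality and translation invariance give $\E|\mu(\mathcal A+z\mid\mathcal F_{\Lambda_k})-\mu(\mathcal A)|\leq\eta_d$. For fixed $d$, this applies to all but $O(k)$ of the $k^2$ translates in the box. The quantities $\ell_r(v)$, $c_r(v)$ and $s_v(p)$ of $H_k$ are bounded, and are fixed polynomials in finitely many such conditional probabilities. It follows that their sums over the vertices of $H_k$, divided by $k^2$, converge in $L^1$ to $\bar\ell_r$, $\bar c_r$ and $S(p)$ respectively.

Theorem \ref{theo:loops} and Lemma \ref{lem:trunc} apply to every realization of $H_k$. Dividing by $k^2$ and letting $k\to\infty$ yields
\be\label{eq:planelimit}
|\bar\ell_r-S(p)-\bar c_r|\leq\frac{2|V_1|}{\sqrt r}.
\ee
Letting $r\to\infty$ in \eqref{eq:toruslimit} and \eqref{eq:planelimit} gives $|V_1|\rho=S(p)+2C(p)$.

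Finally, suppose that every face has zero curvature. The computation in Lemma \ref{lem:curv}(2) applies to any simple loop of $\cG$, so $\bar c_r=0$ for all $r$. Then $C(p)=0$ by \eqref{eq:toruslimit}.\qed

\section{Examples}\label{sec:examples}

\subsection{Small graphs}

In this subsection all weights equal $1$.

\begin{exam}
A cycle has $S(p)=0$ and one face, of curvature $1$ and height variance $\frac14$. So $\E(X_n)=\frac{n^3-n}{12}$ and $|\Det\,\widetilde K|=\Det(I+Q)$. Both agree with \cite[Section 6.1]{DKOPT}, and for this graph \eqref{eq:main} has no error term.
\end{exam}

\begin{exam}\label{ex:theta}
Take two vertices joined by three edges, and $n=2$. Then $S(p)=\frac2{27}$ and both faces have curvature $\frac23$. We have $\Zq=3(1+2\cosh\epsilon)$ and $|\Det\,\widetilde K|=(1+2\cosh\frac{2\epsilon}3)^2$, so
$$
\log\frac{\Zq}{|\Det\,\widetilde K|}=\frac{\epsilon^2}{27}-\frac{49}{2916}\epsilon^4+O(\epsilon^6).
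$$
The order of the error in \eqref{eq:main} is therefore sharp.
\end{exam}

\begin{exam}
On the grid with $4\times4$ vertices, $p_e=\frac12$ at the corners, $p_e=\frac13$ on the edges joining the boundary to the central square, and $p_e=\frac16$ elsewhere. Hence $S(p)=\frac49$. The corner faces have curvature $\frac23$ and height variance $\frac14$, the side faces have curvature $0$, and the central face has curvature $-\frac13$ and height variance $\frac1{18}$. So $\cV=\frac{35}{54}$, and \eqref{eq:EX} gives
$$
\E(X_2)=\frac{47}{27},\qquad\E(X_3)=\frac{176}{27},\qquad\E(X_4)=\frac{422}{27}.
$$
The three polynomials tabulated in the introduction of \cite{DKOPT} give the same values.
\end{exam}

\subsection{The honeycomb and the square grid}

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
Use the full group of color preserving translations, so that $G_1$ has two vertices and each edge of $G_1$ meets both. A face of the honeycomb contains each of the three edge types twice, so its curvature is $1-3+2(p_1+p_2+p_3)=0$. A face of the square grid contains each of the four edge types once, so its curvature is $1-2+(p_1+p_2+p_3+p_4)=0$. Theorem \ref{thm:periodic} gives $\rho=s_v(p)$. For the measures of maximal entropy, symmetry gives $p_i=\frac13$ and $p_i=\frac14$ respectively, so $\rho=\frac1{27}$ and $\rho=\frac4{64}=\frac1{16}$.
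\end{proof}

\begin{rema}\leavevmode
\begin{enumerate}
\item On the uniform tori $G_k$ a vertex is on a loop with probability $\frac23$ for the honeycomb and $\frac34$ for the square grid. The mean loop length, that is, expected total length divided by expected number, therefore tends to $18$ and $12$. Unit square loops have density $\frac1{32}$ \cite[Section 5]{Kenyon.problems}, so they make up exactly half of the loops on $\Z^2$.
\item Take nondegenerate finite subgraphs of either lattice whose Boltzmann measures converge to $\mu$ around all but $o(|V|)$ of their vertices. Then $\E(L)/|V|$ and $S(p)/|V|$ both tend to $\rho$, so $\cV=o(|V|)$. By \eqref{eq:EX}, the circulation per vertex tends to $\binom n2\rho$ for every $n$.
\item On a periodic isoradial graph with critical weights, $p_e=\theta_e/\pi$, where $2\theta_e$ is the angle of the rhombus of $e$ at the endpoints of $e$ \cite{deTiliere, Kenyon.critical}. The remaining angles $\pi-2\theta_e$ add up to $2\pi$ around the center of a face, so all curvatures vanish. Hence $\rho=S(\theta)/(\pi^3|V_1|)$.
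\end{enumerate}
\end{rema}

\subsection{A gaseous phase}

On the square grid, give weight $1$ to the edges of the unit squares with lower left corner in $2\Z^2$, and weight $t\in(0,1)$ to all other edges. Take the period lattice $2\Z^2$ and no magnetic field. The graph $G_1$ has eight dimer covers. Four of them, of weights $1,1,t^2,t^2$, form the class $0$, and each of the other four is alone in its class. Thus
$$
P(z,w)=2(1+t^2)-t(z+z^{-1}+w+w^{-1}).
$$
The functions $k^{-2}\log Z(G_k)$ are convex in the $\log\nu_e$ and converge to the mean of $\log|P|$ over the unit torus \cite[Section 3.2]{KOS}, where $P$ has no zeros. So their derivatives converge too, and $p=\sum_a\pi_ap^a$ with $\sum_a\pi_a=1$ and
$$
\pi_0=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{2(1+t^2)}{P(e^{i\theta},e^{i\phi})}\,d\theta\,d\phi=\frac2\pi\,\mathsf K\Big(\frac{2t}{1+t^2}\Big).
$$
Here $\mathsf K$ is the complete elliptic integral of the first kind, as a function of the modulus.

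Put $\kappa=\pi_0\frac{1-t^2}{1+t^2}$. The edges of weights $1$ and $t$ have probabilities $\frac{1+\kappa}4$ and $\frac{1-\kappa}4$, so $s_v(p)=\frac{1-\kappa^2}{16}$. The faces bounded by edges of weight $1$ have curvature $\kappa$, those bounded by edges of weight $t$ have curvature $-\kappa$, and the mixed faces have curvature $0$. By Lemma \ref{lem:curv}(1), $Y(M,p)$ takes two equally likely values on the class $0$, which differ by $\kappa$. By Lemma \ref{lem:commute}(1) these values are $\pm\frac\kappa2$, and $Y(M,p)=0$ on the other classes. Hence $C(p)=\frac14\pi_0\kappa^2$, and
$$
\rho=\frac{1+(2\pi_0-1)\kappa^2}{16}.
$$
This tends to $\frac1{16}$ as $t\to1$. As $t\to0$ it tends to $\frac18$, the value for disjoint squares.

\subsection{Edge colorings}

Let $G$ be a connected $n$-regular planar bipartite graph, with $n\geq3$, and let $m\equiv1$. The tuple in Theorem \ref{thm:web} is then a uniformly random proper edge coloring, and the loops in two given colors cover every vertex. The theorem reads
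$$
\E(L)=\frac{n-2}{6n}|V|+\frac{2n}{n-1}\cV(m),\qquad\kappa_{m/n}(f)=1-\frac{n-2}{2n}|\partial f|.
$$
Let $d$ be the diameter of the dual graph. At most $d$ loops in two given colors surround a face, so $\E[h_{M_1-M_j}(f)^2]\leq d$ by Lemma \ref{lem:switch}. Since $h=\frac1n\sum_jh_{M_1-M_j}$, it follows that $\cV(m)\leq d\,(\sum_f|\kappa_{m/n}(f)|)^2$.

By Euler's formula the curvatures, including that of the outer face, add up to $2$. If they are all nonnegative, then $\cV(m)\leq4d$. So for $n=3$ with faces of length at most $6$, and for $n=4$ with faces of length at most $4$ (the outer face included), we have respectively
$$
0\leq\E(L)-\frac{|V|}{18}\leq12d,\qquad0\leq\E(L)-\frac{|V|}{12}\leq\frac{32}3d.
$$
When $d=o(|V|)$, the mean loop length therefore tends to $18$ and $12$. These are the values predicted for the three-coloring model on the honeycomb and the four-coloring model on the square grid. Jacobsen and Vannimenus \cite{JV} derived the first from the exact free energy and conjectured the second, which Dei Cont and Nienhuis \cite{DN} confirmed using the Bethe ansatz.

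\end{document}
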